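\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\p}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Rr}{\mathcal R}
\newcommand{\Ii}{\mathcal I}
\newcommand{\Mm}{\mathcal M}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Partial regularity for multi-species NP fluids]{Partial Regularity and Eventual Smoothness for Electrodiffusion Systems with Arbitrarily Many Species}
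\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study large solutions of the three-dimensional Nernst--Planck--Navier--Stokes system with any number of ionic species, arbitrary valences, and arbitrary diffusivities. In this generality all known bounds on the concentrations are supercritical, even when there is no fluid. First, we construct global suitable weak solutions from all periodic data of finite free energy, and we prove an a priori estimate that improves the ionic entropy and its dissipation by two powers of a logarithm. Second, we prove a Caffarelli--Kohn--Nirenberg theorem: every suitable weak solution is smooth in space outside a closed set of zero one-dimensional parabolic Hausdorff measure, and is smooth everywhere after a finite time. For the solutions we construct, the singular points at which the viscous dissipation does not concentrate form a null set for the finer gauge $r\log^2(1/r)$. For the Poisson--Nernst--Planck system without fluid, this bound applies to the whole singular set.
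\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An electrolyte is a solvent carrying several kinds of ions. Each kind diffuses, drifts in the electric field that all the ions create together, and is swept along by the solvent, which in turn feels the electric force. The continuum description of this process is due to Nernst and Planck and is used throughout electrochemistry and cell physiology; see \cite{Rubinstein}. For $N$ species in a viscous incompressible solvent it reads
\begin{align*}
\p_tc_i+u\cdot\nabla c_i&=D_i\divv(\nabla c_i+z_ic_i\nabla\Phi),\qquad i=1,\dots,N,\\
-\epsilon\Delta\Phi&=\rho=\sum_{i=1}^Nz_ic_i,\\
\p_tu+u\cdot\nabla u-\nu\Delta u+\nabla p&=-k_BT_k\,\rho\nabla\Phi,\qquad \divv u=0 .
\end{align*}
Here $c_i\ge0$, $z_i\neq0$, and $D_i>0$ are the concentration, valence, and diffusivity of the $i$th species, $\Phi$ is the potential, $u$ and $p$ are the velocity and pressure, and $\epsilon,\nu,k_BT_k$ are positive constants. This is the Nernst--Planck--Navier--Stokes (NPNS) system. Setting $u=0$ and discarding the last line gives the Poisson--Nernst--Planck (PNP) system.

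In two dimensions, global strong solutions exist for any number of species \cite{BFS,CI}. In three dimensions, global weak solutions were constructed in \cite{Schmuck,BFPR,FS}, and global strong solutions are known near equilibrium \cite{CILnear} and for small critical concentrations \cite{AG}. The large-data regularity theory concerns two species, or mixtures with equal diffusivities and valences of equal magnitude, which reduce to two species. In those cases the ions are regular as long as the velocity is \cite{CILfar,Lee}. For two species with equal diffusivities, Gong, Wang, and Zhang \cite{GWZ} proved partial regularity, and Hu, Lin, and Peng \cite{HLP} proved a Prodi--Serrin uniqueness theorem, together with an Onsager-type energy equality for the inviscid system. These results rest on a bound for $c_i$ in $L^\infty_tL^2_x$. For two species such a bound comes from the sign of $(c_1-c_2)(c_1^2-c_2^2)$. For general mixtures there is no such sign, and Constantin, Ignatova, and Lee \cite{CILfar} point out that global regularity is open even for the PNP system. We know of no regularity statement, full or partial, for general large data in this case.

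We work on $\T^3=\R^3/\mathbb Z^3$ and impose no relation between the valences or the diffusivities. Rescaling $t,u,\Phi,c_i,z_i,D_i$, we may take $\epsilon=\nu=k_BT_k=1$. In terms of the electric field $E$, the system is
\begin{subequations}\label{NPNS}
\begin{align}
\p_tc_i+u\cdot\nabla c_i&=D_i\divv(\nabla c_i-z_ic_iE),\label{NPNS1}\\
E=-\nabla\Phi,\qquad-\Delta\Phi&=\rho=\textstyle\sum_iz_ic_i,\label{NPNS2}\\
\p_tu+u\cdot\nabla u-\Delta u+\nabla p&=\rho E,\qquad\divv u=0,\label{NPNS3}
\end{align}
\end{subequations}
where $\Phi$ has zero mean. We write $\sigma=\sum_ic_i$ for the total concentration. Every definition, statement, and proof below also applies to the PNP system, by putting $u=0$, $p=0$ and omitting \eqref{NPNS3}.

The basic a priori information is the decay of the free energy. With $H(c)=c\log c-c+1$, smooth solutions satisfy
\begin{equation}\label{global}
\frac d{dt}\int_{\T^3}\Big(\frac{|u|^2+|E|^2}2+\sum_iH(c_i)\Big)dx
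+\int_{\T^3}\Big(|\nabla u|^2+\sum_iD_i\big|2\nabla\sqrt{c_i}-z_i\sqrt{c_i}E\big|^2\Big)dx=0 .
\end{equation}
The equations are invariant under $(u,E,\sqrt{c_i})(x,t)\mapsto\lambda(u,E,\sqrt{c_i})(\lambda x,\lambda^2t)$. The critical space for $c_i$ is therefore $L^{3/2}$, while \eqref{global} gives only $L\log L$. Thus the ions are as supercritical as the fluid, and the electric force cannot be treated as a lower-order term.

For the Navier--Stokes equations, the classical answer to such a situation is the partial regularity theory of Scheffer \cite{Scheffer} and Caffarelli, Kohn, and Nirenberg \cite{CKN}; see also \cite{Lin}, and \cite{ChoeLewis,LeiRen} for logarithmic refinements. Versions based on a local entropy inequality have been developed for chemotaxis--fluid systems \cite{CLWW,CY}, where the drift potential obeys a parabolic equation and a maximum principle. Neither is available for $\Phi$. Two difficulties result. The work $\rho E\cdot u$ is not known to be integrable, so the kinetic energy has no local balance of its own. Moreover, the spatial mean of $E$ over a ball need not be small when the dissipation is, and it moves each species at a different speed.

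Our results are as follows. In Theorem \ref{thm:existence} we construct global weak solutions that satisfy a local form of \eqref{global}. The work term cancels in this inequality, at the price of a nonlocal flux of Poynting type. Theorem \ref{thm:log} shows that these solutions obey a stronger bound than \eqref{global}: the entropy, the Fisher information, and $\rho^2$ can all be weighted by $\log^2$ of the concentration. The main result is Theorem \ref{thm:main}. It states that the singular set of any suitable weak solution has zero one-dimensional parabolic measure and is bounded in time, and it gives the gauge $r\log^2(1/r)$ for the singularities caused by the ions. It follows from the regularity criterion of Theorem \ref{thm:criterion}, which places no condition on the size of the concentrations or of the field. The second difficulty above is overcome by the equation
\begin{equation}\label{w}
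\p_tw+\divv(wu)=\Delta\sigma-\divv(\rho E),\qquad w=\sum_i\frac{c_i}{D_i},
\end{equation}
in which the field acts only on the net charge. We do not settle whether the singular set is empty.

In Section \ref{sec:prelim} we collect kernel estimates and two elementary lemmas. Section \ref{sec:suitable} introduces and constructs suitable weak solutions and proves the logarithmic estimate. Section \ref{sec:partial} contains the partial regularity theory.

\section{Preliminaries}\label{sec:prelim}

We write $f\les g$ if $f\le Cg$ with $C$ depending only on $N$, $D_i$, and $z_i$. Functions on $\T^3$ are identified with periodic functions on $\R^3$. Functions on $\T^3\times(0,T)$, where $0<T\le\infty$, are extended by zero in time. For $\xi=(x,t)$ and $0<r\le1$, put
\[
I_r=(t-r^2,t+r^2)\cap(0,T),\qquad Q_r=Q_r(\xi)=B_r(x)\times I_r,
\]
and let $\Rr_r=\{2^jr:j\ge0,\ 2^jr<1\}\cup\{1\}$. Note that $B_1(x)$ covers $\T^3$.

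\subsection{Kernels and parabolic Riesz potentials}
Let $\QQ=\nabla\Delta^{-1}\divv$ and $\PP=\mathrm{Id}-\QQ$. In kernels, $|x|$ denotes the distance to the origin in $\T^3$. We use the following standard facts; see \cite{LR}. The operators $\PP$ and $\Delta^{-1}\p_j\p_k$ are bounded on $L^q$ for $1<q<\infty$. Away from the origin their kernels are $O(|x|^{-3})$, with gradients $O(|x|^{-4})$. The kernel of $\nabla\Delta^{-1}$ is $O(|x|^{-2})$. For $t$ in a bounded interval, the kernel $\Gamma_t$ of any of $e^{t\Delta}$, $e^{t\Delta}\PP$, $e^{t\Delta}\QQ$ satisfies
\begin{equation}\label{oseen}
|\nabla^n\Gamma_t(x)|\le C_n(|x|+\sqrt t)^{-3-n},\qquad n\ge0 .
\end{equation}

Given $\tau\in(0,\frac12]$ and $0<a\le2$, define
\[
\Ii_af(x,t)=\int_{t-\tau}^t\int_{\T^3}\frac{f(y,s)}{(|x-y|+\sqrt{t-s})^{5-a}}\,dy\,ds .
\]
For $f\ge0$ and $a'\le a$ we have $\Ii_af\les\Ii_{a'}f$. Splitting the source into $Q_{2r}$ and dyadic shells, and using the local integrability of the kernel on $Q_{2r}$, we get
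\begin{equation}\label{L1}
r^{-5}\iint_{Q_r}\Ii_af\les\sum_{R\in\Rr_r}R^{a-5}\iint_{Q_R}f,\qquad f\ge0,\quad a\in\{1,2\},\quad r^2\le\tau .
\end{equation}
The Morrey class $\Mm^q_\lambda$ consists of those $f$ for which $(r^{-5}\iint_{Q_r(\xi)}|f|^q)^{1/q}\le Cr^{-\lambda}$ for all $\xi$ and all $r\le1$.

\begin{Lemma}[Adams \cite{Adams}; parabolic version in {\cite[Chapter 5]{LR}}]\label{lem:adams}
Let $1<q\le5/\lambda$, and let $f\in\Mm^q_\lambda$ be supported in a cylinder of radius at most $\frac14$. If $a<\lambda$, then $\Ii_af\in\Mm^{q\lambda/(\lambda-a)}_{\lambda-a}$. If $a>\lambda$, then $\Ii_af$ is bounded.
\end{Lemma}

\subsection{Hausdorff measures and an iteration lemma}
Let $\mathcal P^h$ be the Hausdorff measure with gauge $h$ for the parabolic distance $\max\{|x-y|,|t-s|^{1/2}\}$. We write $\mathcal P^1$ when $h(r)=r$.

\begin{Lemma}\label{lem:cover}
Let $h(r)=r$ or $h(r)=r\log^2(1/r)$, and let $f\ge0$ be integrable. The set of points $\xi$ at which $\limsup_{r\to0}h(r)^{-1}\iint_{Q_r(\xi)}f>0$ is $\mathcal P^h$-null.
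\end{Lemma}

\begin{proof}
This is the argument of \cite[Section 6]{CKN}. The set $Z$ on which the upper limit exceeds $\delta>0$ is Lebesgue-null by the differentiation theorem. Vitali's lemma gives $\mathcal P^h(Z)\le C\delta^{-1}\iint_Vf$ for every open $V\supset Z$, and the right side can be made arbitrarily small.
\end{proof}

Nonlocal terms couple each scale to all larger ones. For a function $f\ge0$ on $(0,1]$ we therefore set
\[
f^*(r)=\sup_{r\le R\le1}(r/R)^{1/2}f(R).
\]

\begin{Lemma}\label{lem:iter}
Let $0<4r\le r_1\le1$ and let $f$ be bounded on $[r,1]$. If $f(R/4)\le\frac14f^*(R)+\delta$ for all $R\in[4r,r_1]$, then
\[
f^*(r)\le\max\big\{2(r/r_1)^{1/2}f^*(r_1/4),\,2\delta\big\}.
\]
\end{Lemma}

\begin{proof}
The function $n(R)=R^{-1/2}f^*(R)=\sup_{R'\ge R}(R')^{-1/2}f(R')$ is nonincreasing. For $R\in[r,r_1/4]$, the hypothesis gives $R^{-1/2}f(R)\le\frac12n(4R)+\delta R^{-1/2}$. Hence $n(r)\le\max\{n(r_1/4),\frac12n(r)+\delta r^{-1/2}\}$, and the claim follows.
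\end{proof}

\section{Suitable weak solutions}\label{sec:suitable}

We begin with the local form of \eqref{global} for a smooth solution with $c_i>0$. Let $j_i=\nabla c_i-z_ic_iE$. Multiplying \eqref{NPNS1} by $\log c_i$ gives
\begin{equation}\label{loc1}
\p_tH(c_i)+\divv\big(H(c_i)u+D_iz_ic_i\log c_i\,E\big)-D_i\Delta H(c_i)=-D_i\nabla\log c_i\cdot j_i .
\end{equation}
The charge satisfies $\p_t\rho+\divv J=0$ with $J=\rho u-\sum_iD_iz_ij_i$, so $\p_tE=-\QQ J$. The total current $G=J+\p_tE=\PP J$ is divergence-free. Since $\PP$ annihilates gradients,
\begin{equation}\label{G}
G=\PP\Big(\rho u+\sum_iD_iz_i^2c_iE\Big).
\end{equation}
From $E\cdot\p_tE=E\cdot G-E\cdot J$ we obtain
\begin{equation}\label{loc2}
\p_t\frac{|E|^2}2+\divv(\Phi G)=-\rho E\cdot u+\sum_iD_iz_iE\cdot j_i .
\end{equation}
Adding \eqref{loc1}, \eqref{loc2}, and the kinetic energy balance, we find
\begin{equation}\label{loc}
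\p_t\mathcal E+\divv W+\mathcal D=\Delta\Big(\frac{|u|^2}2+\sum_iD_iH(c_i)\Big),
\end{equation}
where
\begin{align*}
\mathcal E&=\frac{|u|^2+|E|^2}2+\sum_iH(c_i),\qquad
\mathcal D=|\nabla u|^2+\sum_iD_i\big|2\nabla\sqrt{c_i}-z_i\sqrt{c_i}E\big|^2,\\
W&=\Big(\frac{|u|^2}2+p+\sum_iH(c_i)\Big)u+\Phi G+\sum_iD_iz_ic_i\log c_i\,E .
\end{align*}
Finally, since $\rho E=\divv(E\otimes E)-\frac12\nabla|E|^2$, we may take
\begin{equation}\label{p}
p=-\Delta^{-1}\divv\divv(u\otimes u-E\otimes E)-\tfrac12|E|^2 .
\end{equation}

\begin{Definition}\label{def:suitable}
Let $0<T\le\infty$. We call $(u,c_1,\dots,c_N)$, with $c_i\ge0$, a \emph{suitable weak solution} on $(0,T)$ if the following hold.
\begin{enumerate}
\item[(i)] With $U=|u|+|E|+\sqrt\sigma$, we have $\sqrt\sigma E\in L^2(\T^3\times(0,T))$ and
\[
\Lambda:=\esssup_{0<t<T}\int_{\T^3}U^2dx+\int_0^T\!\!\int_{\T^3}\Big(|\nabla u|^2+\rho^2+\sum_i|\nabla\sqrt{c_i}|^2\Big)dx\,dt<\infty .
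\]
\item[(ii)] The equations \eqref{NPNS} hold in the sense of distributions, with $p$ given by \eqref{p}.
\item[(iii)] With $G$ given by \eqref{G}, the relation \eqref{loc} holds with $\le$ in place of $=$, in the sense of distributions on $\T^3\times(0,T)$.
\end{enumerate}
\end{Definition}

\begin{Remark}\label{rem:k}
Since $\|\nabla E\|_{L^2}=\|\rho\|_{L^2}$, condition (i) gives $U\in L^\infty_tL^2_x\cap L^2_tL^6_x$ on bounded time intervals. Hence $U\in L^{10/3}_{t,x}$, $\Phi\in L^\infty_tL^6_x$, and $G\in L^1_tL^{6/5}_x$ there, and all terms in (iii) are locally integrable. Adding a multiple of the equations \eqref{NPNS1} shows that (iii) remains true, for any $k>0$, when $H(c_i)$ and $\log c_i$ are replaced by
\[
H_k(c_i)=c_i\log(c_i/k)-c_i+k\ge0\qquad\text{and}\qquad\log(c_i/k).
\]
This family of inequalities is invariant under the scaling of the system.
\end{Remark}

\begin{Theorem}\label{thm:existence}
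Let $u_0\in L^2(\T^3)$ be divergence-free, and let $c_{i,0}\ge0$ satisfy $H(c_{i,0})\in L^1(\T^3)$. Assume that $\rho_0=\sum_iz_ic_{i,0}$ has zero mean and belongs to $H^{-1}(\T^3)$. Then there is a suitable weak solution on $(0,\infty)$ that attains these data in the sense of distributions and satisfies
\[
\int_{\T^3}\mathcal E(t)\,dx+\int_0^t\!\!\int_{\T^3}\mathcal D\,dx\,ds\le\int_{\T^3}\mathcal E(0)\,dx\qquad\text{for a.e. }t>0 .
\]
\end{Theorem}

A smooth solution on $[0,T)$ with positive concentrations is also suitable on $(0,T)$, by \eqref{loc} and by \eqref{coercive} below with $\eta=0$. Both kinds of solutions obey a stronger bound. Put
\[
\ell(c)=\log^2(e+c).
\]

\begin{Theorem}\label{thm:log}
The solution constructed in Theorem \ref{thm:existence}, and every smooth solution on $[0,T)$ with positive concentrations, satisfies
\begin{equation}\label{logbound}
\esssup_{\tau<t<T}\int_{\T^3}\sigma\log^3(e+\sigma)\,dx+\int_\tau^T\!\!\int_{\T^3}\Big(\ell(\sigma)\rho^2+\sum_i\ell(c_i)|\nabla\sqrt{c_i}|^2\Big)dx\,dt<\infty
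\end{equation}
for every $\tau\in(0,T)$.
\end{Theorem}

\subsection{Proof of Theorem \ref{thm:existence}}
Species with zero initial mass are set equal to zero and ignored. As in \cite{BFPR}, we use an approximation with a stronger entropy. We obtain it here by weakening the mobility, which leaves the Poisson equation and the coercivity of the dissipation intact. For $0<\eta\le1$ let
\[
M(c)=\frac c{1+\eta\sqrt c},\qquad H^\eta(c)=H(c)+\tfrac43\eta c^{3/2},\qquad\text{so that}\quad(H^\eta)''=1/M .
\]
We solve \eqref{NPNS2} together with
\begin{equation}\label{approx}
\begin{aligned}
\p_tc_i+u\cdot\nabla c_i&=D_i\divv\big(\nabla c_i-z_iM(c_i)E\big),\\
\p_tu+u\cdot\nabla u-\Delta u+\eta\Delta^2u+\nabla p&=\rho E,\qquad\divv u=0,
\end{aligned}
\end{equation}
and data $e^{\eta\Delta}u_0$ and $e^{\eta\Delta}c_{i,0}>0$. A local smooth solution with positive concentrations exists by standard semilinear theory.

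Repeat the derivation of \eqref{loc} with $j_i=\nabla c_i-z_iM(c_i)E$ and the multiplier $(H^\eta)'(c_i)$. We obtain \eqref{loc} with $H^\eta$ in place of $H$, with $M(c_i)(H^\eta)'(c_i)$ in place of $c_i\log c_i$, with $M(c_i)$ in place of $c_i$ in \eqref{G}, and with dissipation
\[
|\nabla u|^2+\eta u\cdot\Delta^2u+\sum_iD_i|V_i|^2,\qquad V_i=\frac{\nabla c_i}{\sqrt{M(c_i)}}-z_i\sqrt{M(c_i)}\,E .
\]
As in \cite{CILfar}, the cross terms in $\sum_i|V_i|^2$ add up to $-2\nabla\rho\cdot E$, so that
\begin{equation}\label{coercive}
\int_{\T^3}\sum_iD_i|V_i|^2\ge\big(\min_iD_i\big)\int_{\T^3}\Big(\sum_i\frac{|\nabla c_i|^2}{M(c_i)}+\sum_iz_i^2M(c_i)|E|^2+2\rho^2\Big).
\end{equation}
By Jensen's inequality and the bound $\|e^{\eta\Delta}c\|_{L^{3/2}}^{3/2}\les\eta^{-3/4}\|c\|_{L^1}^{3/2}$, the initial free energy is at most $\int\mathcal E(0)\,dx+O(\eta^{1/4})$. Thus the free energy, and the time integrals of $\|\nabla u\|_{L^2}^2$, of $\eta\|\Delta u\|_{L^2}^2$, and of the right side of \eqref{coercive}, are bounded uniformly in $\eta$ and in time.

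We next show that the solution is global for fixed $\eta$. The entropy bounds $c_i$ in $L^\infty_tL^{3/2}_x$, hence $E$ in $L^\infty_tL^3_x$. Since $M(c)^2\le c/\eta^2$, testing with $c_i^{q-1}$ gives
\[
\frac d{dt}\int c_i^q+D_i\int|\nabla c_i^{q/2}|^2\le C_{q,\eta}\int c_i^{q-1}|E|^2,\qquad q\ge2 .
\]
For $q=2$ the last integral is at most $\|c_i\|_{L^3}\|E\|_{L^3}^2$. This bounds $c_i$ in $L^2$ and $E$ in $L^6$ on finite time intervals. For $q=4$ it is at most $\|c_i^2\|_{L^{9/4}}^{3/2}\|E\|_{L^6}^2$, which bounds $c_i$ in $L^4$ and $E$ in $L^\infty$. Moser iteration then bounds $c_i$ in $L^\infty$. At a spatial minimum $\p_tc_i\ge-D_i|z_i||\rho|c_i$, so $c_i$ stays away from zero. The hyperviscous fluid equation with a bounded force is subcritical \cite{Lions}, and parabolic regularity bounds all derivatives. The solution is therefore global.

Now let $\eta\to0$, working on a bounded time interval. The functions $u$, $E$, $\sqrt{c_i}$, and $\eta^{1/2}c_i^{3/4}$ are bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x$, hence in $L^{10/3}_{t,x}$. The equations bound $\p_tu$ and $\p_tc_i$ in $L^1_tH^{-n}_x$ for large $n$. By the Aubin--Lions--Simon lemma \cite{Simon}, along a subsequence $u$, $E$, and $\sqrt{c_i}$ converge a.e.\ and in $L^q$ for all $q<10/3$. It follows that $p$, $H^\eta(c_i)$, $M(c_i)$, and $M(c_i)(H^\eta)'(c_i)$ converge in $L^q$, $q<5/3$, to $p$, $H(c_i)$, $c_i$, and $c_i\log c_i$ for the limit. Since $\frac35+\frac3{10}<1$, their products with $u$ or $E$ converge in $L^1$.

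It remains to treat $\Phi G$ and the dissipation. The fields $\rho u$ and $M(c_i)E=\sqrt{M(c_i)}\cdot\sqrt{M(c_i)}E$ are bounded in $L^{5/4}$ and converge a.e., so $G$ converges in $L^q$ for $q<5/4$. Also $E$ is bounded in $L^{10}_tL^{30/13}_x$, so $\Phi$ is bounded in $L^{10}$ and converges in $L^q$ for $q<10$. Hence $\Phi G$ converges in $L^1$. Next, $V_i$ converges weakly in $L^2$ to $2\nabla\sqrt{c_i}-z_i\sqrt{c_i}E$, because $\nabla c_i/\sqrt{M(c_i)}=2(1+\eta\sqrt{c_i})^{1/2}\nabla\sqrt{c_i}$ and the first factor converges strongly in $L^2$. Finally, for a test function $\psi\ge0$,
\[
\eta\iint\Delta u\cdot\Delta(\psi u)\ge-C_\psi\,\eta\|\Delta u\|_{L^2_{t,x}}\|u\|_{L^2_tH^1_x}=-O(\eta^{1/2}).
\]
Weak lower semicontinuity now yields Definition \ref{def:suitable} and the global inequality. The initial data pass to the limit in the weak formulation. \qed

\subsection{Proof of Theorem \ref{thm:log}}
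We work with \eqref{approx}; the case of smooth solutions is $\eta=0$. Let $F\ge0$ be defined by $F''=\ell/M$ and $F(1)=F'(1)=0$. Test the $i$th equation with $F'(c_i)/D_i$ and sum:
\[
\frac d{dt}\sum_i\frac1{D_i}\int F(c_i)+\sum_i\int\ell(c_i)\frac{|\nabla c_i|^2}{M(c_i)}=\sum_iz_i\int\ell(c_i)\nabla c_i\cdot E .
\]
Since $\int\ell(\sigma)\rho^2=-\int E\cdot\nabla(\rho\,\ell(\sigma))$, the right side equals
\[
-\int\ell(\sigma)\rho^2+\sum_i\int a_i\nabla c_i\cdot E,\qquad a_i=z_i\big(\ell(c_i)-\ell(\sigma)\big)-\rho\,\ell'(\sigma).
\]
The point is that $a_i$ is of the size of one logarithm rather than two. Let $L=\log(e+c_i)\ge1$ and $\omega=(e+\sigma)/(e+c_i)$, so that $1\le\omega\le\sigma/c_i$. Then
\[
\ell(\sigma)-\ell(c_i)=(2L+\log\omega)\log\omega,\qquad|\rho|\,\ell'(\sigma)\les L+\log\omega .
\]
Consequently
\[
\frac{a_i^2}{\ell(c_i)}\les(1+\log\omega)^4\les\Big(\frac\sigma{c_i}\Big)^{1/2}.
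\]
The function $M(c)/\sqrt c$ is increasing and $M(c)/c$ is nonincreasing. Therefore
\[
M(c_i)(\sigma/c_i)^{1/2}\le M(\sigma)\le\sum_jM(c_j),
\]
and Young's inequality gives
\begin{equation}\label{logdiff}
\frac d{dt}\sum_i\frac1{D_i}\int F(c_i)+\frac12\sum_i\int\ell(c_i)\frac{|\nabla c_i|^2}{M(c_i)}+\int\ell(\sigma)\rho^2\les\sum_j\int M(c_j)|E|^2 .
\end{equation}
By \eqref{coercive}, the right side is integrable in time, uniformly in $\eta$. Moreover,
\[
c\log^3(e+c)\les1+F(c)\les(1+c+\eta c^{3/2})^{5/3}.
\]
The $L^{10/3}$ bounds above show that $\int_0^\tau\!\int F(c_i)$ is bounded uniformly in $\eta$. We may thus integrate \eqref{logdiff} from a time in $(0,\tau)$ at which $\sum_i\int F(c_i)$ is uniformly bounded. Since $|\nabla c_i|^2/M(c_i)\ge4|\nabla\sqrt{c_i}|^2$, this proves \eqref{logbound} with a bound independent of $\eta$. It passes to the limit by Fatou's lemma and the weak convergence of $\sqrt{\ell(c_i)}\,\nabla\sqrt{c_i}$. \qed

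\section{Partial regularity}\label{sec:partial}

\begin{Definition}
Consider a suitable weak solution on $(0,T)$. A point $\xi=(x,t)$ with $0<t\le T$ and $t<\infty$ is \emph{regular} if $U$ is essentially bounded on some $Q_r(\xi)$. The remaining points form the \emph{singular set} $\Ss$, which is relatively closed.
\end{Definition}

The following theorem is the main result of the paper.

\begin{Theorem}\label{thm:main}
Let $N$, $z_i\ne0$, and $D_i>0$ be arbitrary. Every suitable weak solution of \eqref{NPNS} on $(0,T)$ has the following properties.
\begin{enumerate}
\item[(a)] $\mathcal P^1(\Ss)=0$. Near every point outside $\Ss$, the functions $u$, $E$, $c_i$ and all their spatial derivatives are bounded.
\item[(b)] If $T=\infty$, there is $T_*<\infty$ such that the solution is smooth on $\T^3\times(T_*,\infty)$.
\item[(c)] Suppose that \eqref{logbound} holds for every $\tau>0$, and let
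\[
\Ss_u=\Big\{\xi:\ \limsup_{r\to0}\frac1r\iint_{Q_r(\xi)}|\nabla u|^2\ge\frac{\eps_*}2\Big\},
\]
with $\eps_*$ as in Theorem \ref{thm:criterion}. Then $\mathcal P^h(\Ss\setminus\Ss_u)=0$ for $h(r)=r\log^2(1/r)$. In particular, $\mathcal P^h(\Ss)=0$ for the PNP system.
\end{enumerate}
\end{Theorem}

\begin{Remark}
A suitable weak solution of the Navier--Stokes equations, together with constant concentrations of zero net charge, solves \eqref{NPNS}. Lowering the dimension in (a) would therefore lower it in the theorem of \cite{CKN}.
\end{Remark}

Theorem \ref{thm:main} follows from a criterion in terms of
\[
\Theta(r)=\frac1r\iint_{Q_r(\xi)}\Big(|\nabla u|^2+\rho^2+\sum_i|\nabla\sqrt{c_i}|^2\,\mathbf 1_{\{c_i>1/r\}}\Big).
\]
The Fisher information is counted only where the concentration is large. This is what allows us to use Theorem \ref{thm:log}.

\begin{Theorem}\label{thm:criterion}
There is $\eps_*>0$, depending only on $N$, $D_i$, and $z_i$, with the following property. For every $\tau\in(0,\frac12]$ and $r_1\in(0,1]$ there is $r_2\in(0,r_1)$, depending in addition only on $\Lambda$, $\tau$, and $r_1$, such that $\xi=(x,t)$ is regular whenever
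\[
t\ge3\tau\qquad\text{and}\qquad\Theta(r)\le\eps_*\quad\text{for all }r\in[r_2,r_1].
\]
In particular, $\xi$ is regular if $\limsup_{r\to0}\Theta(r)<\eps_*$.
\end{Theorem}

We fix $\tau\in(0,\frac12]$ and put $K=\tau^{-3/2}(1+\Lambda)$. In the lemmas below, the center $\xi=(x,t)$ and the radius $r$ always satisfy
\begin{equation}\label{standing}
t\ge2\tau,\qquad r\le\tfrac14\sqrt\tau .
\end{equation}
For $0<R\le1$, define the scale-invariant quantities
\begin{align*}
A(R)&=\frac1R\esssup_{I_R}\int_{B_R}U^2,&m(R)&=\frac1R\esssup_{I_R}\int_{B_R}\sigma,\\
S(R)&=\frac1R\int_{I_R}\|U\|_{L^6(B_R)}^2,&[U]_{q,R}&=R\Big(R^{-5}\iint_{Q_R}U^q\Big)^{1/q},
\end{align*}
and
\[
X(R)=A(R)+\frac1R\iint_{Q_R}\Big(|\nabla u|^2+|\nabla E|^2+\sum_i|\nabla\sqrt{c_i}|^2\Big).
\]
Each $f\in\{A,m,S,X,\Theta\}$ satisfies $f(R)\les\Lambda/R$, and $f(R')\le(R/R')f(R)$ for $R'\le R$. The Sobolev and H\"older inequalities give $[U]_{2,R}^2\les S(R)\les X(R)$ and
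\begin{equation}\label{interp}
[U]_{3,R}^2\les(AS)^{1/2},\qquad[U]_{10/3,R}^{10/3}\le A^{2/3}S,\qquad\int_{I_R}\|U^3\|_{L^{6/5}(B_R)}\le R^{3/2}A^{1/2}S,
\end{equation}
where $A=A(R)$ and $S=S(R)$. We start with the only lemma that uses the local free energy inequality.

\begin{Lemma}[Caccioppoli inequality]\label{lem:cacc}
Let $\alpha\ge X^*(r)$, $\beta\ge S^*(r)$, and let $k>0$ satisfy $k\ge[U]_{3,r}^2$. Then
\[
X(r/4)\les k+k^{3/2}+k^{-1/6}\alpha^{2/3}\beta+(k\alpha\beta)^{1/2}+\alpha\beta .
\]
\end{Lemma}

\begin{proof}
Rescale so that $r=1$. The radii in $\Rr_r$ become $R=1,2,4,\dots$, ending with the side length of the rescaled torus. For these radii $A(R)\le R^{1/2}\alpha$ and $S(R)\le R^{1/2}\beta$.

Let $\psi\ge0$ be a smooth cutoff supported in $B_1\times(t-1,t+1)$ and equal to $1$ on $Q_{1/2}$. Test the inequality of Remark \ref{rem:k} with $\psi$, up to almost any time in $I_1$. For a.e.\ time we have $c_i\in W^{1,3/2}$ and $E\in H^1$, so the computation leading to \eqref{coercive} gives
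\[
\int\mathcal D\psi\ge\int|\nabla u|^2\psi+\big(\min_iD_i\big)\int\Big(4\sum_i|\nabla\sqrt{c_i}|^2\psi+2\rho^2\psi+2\rho E\cdot\nabla\psi\Big).
\]
Also $c\les H_k(c)+k$. Since $u$ and $G$ are divergence-free, we may subtract from $p$ and $\Phi$ their spatial means $\bar p$ and $\bar\Phi$ over $B_1$. Put $b=\sum_i\big(H_k(c_i)+c_i|\log(c_i/k)|\big)$. Using the interior estimate
\[
\|\nabla E\|_{L^2(B_{1/4})}\les\|\rho\|_{L^2(B_{1/2})}+\|E\|_{L^2(B_{1/2})},
\]
we arrive at
\begin{equation}\label{cacc1}
X(1/4)\les k+\iint_{Q_1}\Big(U^2+U^3+b+bU+|p-\bar p||u|+|\Phi-\bar\Phi||G|\Big).
\end{equation}

The terms $U^2$ and $U^3$ contribute at most $C(k+k^{3/2})$. We have $b\les k+k^{-1/2}U^3$ and also $b\les k+k^{-1/6}U^{7/3}$. With \eqref{interp}, these give
\[
\iint_{Q_1}b\les k,\qquad\iint_{Q_1}bU\les k^{3/2}+k^{-1/6}\alpha^{2/3}\beta .
\]

For the pressure, split the source in \eqref{p} into $B_2$ and dyadic shells. Use the $L^{3/2}$ bound on $B_2$ and the gradient bound for the kernel on the shells. At a fixed time this gives $\|p-\bar p\|_{L^{3/2}(B_1)}\les\sum_RR^{-3}\|U\|_{L^3(B_R)}^2$. By \eqref{interp},
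\[
\|p-\bar p\|_{L^{3/2}(Q_1)}\les\sum_RR^{-3+4/3}[U]_{3,R}^2\les\sum_RR^{-7/6}(\alpha\beta)^{1/2}\les(\alpha\beta)^{1/2}.
\]
Since $\|u\|_{L^3(Q_1)}\le k^{1/2}$, the pressure term is at most $C(k\alpha\beta)^{1/2}$.

The same splitting in \eqref{G} gives $\|G\|_{L^{6/5}(B_1)}\les\sum_RR^{-5/2}\|U^3\|_{L^{6/5}(B_R)}$. Hence
\[
\int_{I_1}\|G\|_{L^{6/5}(B_1)}\les\sum_RR^{-1}A(R)^{1/2}S(R)\les\sum_RR^{-1/4}\alpha^{1/2}\beta\les\alpha^{1/2}\beta .
\]
As $\|\Phi-\bar\Phi\|_{L^6(B_1)}\les\|E\|_{L^2(B_1)}\le\alpha^{1/2}$, the last term of \eqref{cacc1} is at most $C\alpha\beta$.
\end{proof}

The field $E$ satisfies no parabolic equation by itself, but each of the fields $\nabla\Delta^{-1}c_i$ does. Let $v_i=u+D_iz_iE$, and let $\Delta^{-1}$ act on the zero-mean part of a function. Then $E=\sum_iz_i\nabla\Delta^{-1}c_i$ and
\begin{equation}\label{heat}
\begin{gathered}
(\p_t-D_i\Delta)c_i=-\divv(c_iv_i),\qquad(\p_t-D_i\Delta)\nabla\Delta^{-1}c_i=-\QQ(c_iv_i),\\
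(\p_t-\Delta)u=-\PP\divv(u\otimes u-E\otimes E).
\end{gathered}
\end{equation}
We apply Duhamel's formula over a time interval of length $\tau$, to the weakly continuous representatives, and use \eqref{oseen}. Almost everywhere on $\T^3\times(\tau,T)$ we obtain
\begin{equation}\label{pointwise}
|u|\les K+\Ii_1(U^2),\qquad|E|\les K+\Ii_2(U^3),\qquad\sigma\les K+\Ii_1(U^3).
\end{equation}
The use of Riesz potentials and Morrey spaces in the next lemma follows \cite{OLeary,Kukavica,LR}.

\begin{Lemma}[$\eps$-regularity]\label{lem:eps}
There is $\eps_0>0$, depending only on $N$, $D_i$, and $z_i$, with the following property. If $\xi_0=(x_0,t_0)$ has $t_0\ge3\tau$, and
\[
\max\{X^*(r_0),Kr_0^{1/2}\}\le\eps_0
\]
at $\xi_0$ for some $r_0\le\frac14\sqrt\tau$, then $\xi_0$ is regular. Near any regular point, all spatial derivatives of $u$, $E$, and $c_i$ are bounded.
\end{Lemma}

\begin{proof}
\emph{Step 1: a superlinear estimate.} Let $\xi$ and $r$ satisfy \eqref{standing}, and suppose that
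\[
\alpha=\alpha(r):=\max\{X^*(r),Kr^{1/2}\}\le1 .
\]
Then $Kr\le\alpha^2$. By \eqref{pointwise}, \eqref{L1}, and \eqref{interp}, with sums over $R\in\Rr_r$,
\begin{align*}
r^{-4}\iint_{Q_r}|u|&\les Kr+\sum(r/R)X(R)\les\alpha,\\
r^{-4}\iint_{Q_r}|E|+r^{-3}\iint_{Q_r}\sigma&\les Kr+\sum(r/R)X(R)^{3/2}\les\alpha^{3/2}.
\end{align*}
Thus $[U]_{1,r}\les\alpha^{3/4}$, while $[U]_{10/3,r}\les\alpha^{1/2}$. Interpolation gives
\[
[U]_{3,r}^2\le[U]_{1,r}^{2/21}[U]_{10/3,r}^{40/21}\les\alpha^{43/42}.
\]
Apply Lemma \ref{lem:cacc} with $\beta=C\alpha$ and $k=C\alpha^{43/42}$. Every other term is a higher power of $\alpha$, so
\begin{equation}\label{super}
X(r/4)\le C_0\,\alpha(r)^{43/42}.
\end{equation}

\emph{Step 2: decay.} Let $\xi\in Q_{r_0}(\xi_0)$. For $r_0\le R\le\frac12$ we have $Q_R(\xi)\subset Q_{2R}(\xi_0)$, and for $R\ge\frac12$ we have $X(R)\les\Lambda\le K$. It follows that $\alpha(r_0/4)\les\eps_0$ at $\xi$. Put
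\[
n(r)=r^{-1/2}\alpha(r)=\max\Big\{K,\sup_{r\le R\le1}R^{-1/2}X(R)\Big\},\qquad n_0=n(r_0/4).
\]
Suppose that $n(r)\le n_0$ for some $r\le r_0/4$, and let $R\in[r/4,r]$. Then $\alpha(4R)\le2R^{1/2}n_0\les\eps_0$. If $\eps_0$ is small enough, \eqref{super} gives
\[
X(R)\le C_0(2R^{1/2}n_0)^{43/42}\le R^{1/2}n_0 .
\]
Hence $n(r/4)\le n_0$. By induction, $X(R)\les\eps_0(R/r_0)^{1/2}$ for all $R\le1$ and all $\xi\in Q_{r_0}(\xi_0)$. By \eqref{interp}, the restriction of $U$ to $Q_{r_0}(\xi_0)$ lies in $\Mm^{10/3}_{3/4}$.

\emph{Step 3: boundedness.} Suppose that the restriction of $U$ to a cylinder $Q$ about $\xi_0$ lies in $\Mm^{10/3}_\lambda$, with $\lambda\le\frac34$. Then $U^2\mathbf 1_Q\in\Mm^{5/3}_{2\lambda}$ and $U^3\mathbf 1_Q\in\Mm^{10/9}_{3\lambda}$. On a smaller cylinder, the sources outside $Q$ make a bounded contribution to \eqref{pointwise}. Let $\lambda'>0$ satisfy $(3\lambda-1)/2\le\lambda'<\lambda$. We apply Lemma \ref{lem:adams} to the three inequalities in \eqref{pointwise}, with the respective orders
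\[
a=2\lambda-\lambda'\le1,\qquad a=3\lambda-\lambda'\le2,\qquad a=3\lambda-2\lambda'\le1 .
\]
On the smaller cylinder this gives $u,E\in\Mm^{10/3}_{\lambda'}$ and $\sigma\in\Mm^{5/3}_{2\lambda'}$, that is, $U\in\Mm^{10/3}_{\lambda'}$. Three such steps take $\lambda$ through the values $\frac34,\frac58,\frac7{16},\frac14$. For $\lambda=\frac14$ we have $3\lambda<1$, and all three potentials in \eqref{pointwise} are bounded. Thus $\xi_0$ is regular.

\emph{Step 4: derivatives.} Near a regular point, split the sources in \eqref{heat} with a smooth cutoff. By \eqref{oseen}, the far part of each Duhamel integral has bounded spatial derivatives of all orders on a smaller cylinder. The near part gains half a spatial derivative on the H\"older--Zygmund scale, uniformly in time. The sources are products of $u$, $E$, and $c_i$, so this gain can be iterated, starting from $L^\infty$.
\end{proof}

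We now pass from small dissipation to smallness of the solution. Here nothing is assumed about the size of $U$, so every estimate must be at most linear in
\[
Y(R)=m(R)+S(R).
\]

\begin{Lemma}\label{lem:large}
Let $0<\theta\le\frac14$, $r\le\theta$, and $\Theta^*(r)+Kr\le d\le1$. Then
\[
Y(r/4)\les\theta^{3/2}Y^*(r)+\theta^{-3/2}d^{1/2}\big(1+Y^*(r)\big).
\]
\end{Lemma}

\begin{proof}
Write $Y^*=Y^*(r)$. For $r\le R\le1$ we have $\Theta(R)\le(R/r)^{1/2}d$ and $Y(R)\le(R/r)^{1/2}Y^*$. All sums below run over $R\in\Rr_r$.

\emph{The velocity.} Let $\varphi_r=r^{-3}\varphi((\cdot-x)/r)$, where $\varphi\ge0$ is smooth, is supported in the unit ball, and has integral one. Put $\bar u(s)=\int u(s)\varphi_r$. By \eqref{oseen}, the operator $e^{s\Delta}\PP$ maps $\varphi_r$ times a unit vector to a field bounded at $y$ by $C(r+|y-x|+\sqrt s)^{-3}$. Duhamel's formula with the source $\rho E-u\cdot\nabla u$ gives, for $s\in I_r$,
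\begin{align*}
r|\bar u(s)|&\les Kr+\sum\frac rR\,R^{-2}\iint_{Q_R}\big(|\rho||E|+|u||\nabla u|\big)\\
&\les d+\sum\frac rR\big(\Theta(R)S(R)\big)^{1/2}\les d+(dY^*)^{1/2}.
\end{align*}
By the Sobolev--Poincar\'e inequality,
\begin{equation}\label{Su}
\frac1r\int_{I_r}\|u\|_{L^6(B_r)}^2\les\Theta(r)+r^2\sup_{I_r}|\bar u|^2\les d(1+Y^*).
\end{equation}

\emph{The field.} Split $\rho$ in $E=\nabla\Delta^{-1}\rho$ into $B_{2r}$ and dyadic shells. By the Hardy--Littlewood--Sobolev inequality, the near part of $E$ has $L^6$ norm at most $C\|\rho\|_{L^2(B_{2r})}$. On $B_r$, the far part is bounded by $C\sum e_R$, where $e_R(s)=R^{-2}\int_{B_R}|\rho(s)|$. We estimate $e_R$ once by the Cauchy--Schwarz inequality and once by the mass, and take the geometric mean:
\[
\|e_R\|_{L^2(I_r)}\les\min\Big\{\Theta(R)^{1/2},\frac rRm(R)\Big\}\le\Big(\frac rR\Big)^{1/2}\Theta(R)^{1/4}m(R)^{1/2}\le\Big(\frac rR\Big)^{1/8}d^{1/4}(Y^*)^{1/2}.
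\]
Summing over $R$, we obtain
\begin{equation}\label{SE}
\frac1r\int_{I_r}\|E\|_{L^6(B_r)}^2\les d+d^{1/2}Y^* .
\end{equation}

\emph{The concentrations.} For a radius $R$, let $g_{i,R}=\max\{c_i,1/R\}^{1/2}$. Then
\begin{equation}\label{g}
\iint_{Q_R}|\nabla g_{i,R}|^2\le R\,\Theta(R),\qquad\esssup_{I_R}\int_{B_R}g_{i,R}^2\les R\big(m(R)+R\big).
\end{equation}
Take $R=r/\theta\le1$. The square of the mean of $g_{i,R}$ over $B_R$ is at most $CR^{-2}(m(R)+R)$. Since $\sqrt{c_i}\le g_{i,R}$, the Sobolev--Poincar\'e inequality on $B_R$ gives
\[
\frac1r\int_{I_r}\|\sqrt{c_i}\|_{L^6(B_r)}^2\les\theta^{-1}\Theta(R)+\theta^2\big(m(R)+R\big)\les\theta^{-3/2}d+\theta^{3/2}Y^* .
\]
Together with \eqref{Su} and \eqref{SE}, this proves
\begin{equation}\label{Sall}
S(r)\les\theta^{3/2}Y^*+\theta^{-3/2}d^{1/2}(1+Y^*).
\end{equation}

\emph{The mass.} Dividing \eqref{NPNS1} by $D_i$ and summing gives \eqref{w}. Test it with a standard cutoff $\psi$ that is supported in $B_r\times(t-r^2,t+r^2)$ and equals $1$ on $Q_{r/2}$. Since $w$ is comparable to $\sigma$,
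\[
m(r/2)\les r^{-3}\iint_{Q_r}\sigma+r^{-2}\iint_{Q_r}|\rho||E|+\frac1r\sum_i\int_{I_r}\Big|\int c_iu\cdot\nabla\psi\,dx\Big|ds .
\]
The first term is at most $CS(r)$. The second is at most $C(\Theta(r)S(r))^{1/2}\les d^{1/2}(1+Y^*)$. In the third we replace $c_i$ by $g^2$, where $g=g_{i,r}$. As $|c_i-g^2|\le1/r$, this causes an error of at most $CrS(r)^{1/2}\les d(1+Y^*)$. Since $\divv u=0$, we may then subtract the mean $\langle g^2\rangle$ of $g^2$ over $B_r$. We have
\[
\|g^2-\langle g^2\rangle\|_{L^{3/2}(B_r)}\les\|g\|_{L^2(B_r)}\|\nabla g\|_{L^2(B_r)},\qquad\|u\|_{L^3(B_r)}\les r^{1/2}\|u\|_{L^6(B_r)} .
\]
By \eqref{g}, what remains of the third term is at most
\[
C\big(m(r)+r\big)^{1/2}\Theta(r)^{1/2}S(r)^{1/2}\les d^{1/2}(1+Y^*).
\]
Thus $m(r/2)\les S(r)+d^{1/2}(1+Y^*)$. The lemma follows from \eqref{Sall}, because $Y(r/4)\le2m(r/2)+4S(r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
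Fix $\theta$ so that the first term in Lemma \ref{lem:large}, including its implicit constant, is at most $\frac18Y^*(r)$. The number $\eps_*$ will be small in terms of $\theta$, $\eps_0$, and the implicit constants only. Decreasing $r_1$, we may assume
\[
r_1\le\min\{\theta,\tfrac14\sqrt\tau\},\qquad Kr_1\le\eps_*,\qquad Kr_1^{1/2}\le\eps_0 .
\]
We choose radii $r_1>r'>r''>r_2$ in turn, each depending only on $\Lambda$, $\tau$, and the previous one.

Since $\Theta(R)\les\Lambda/R$, there is $r'$ such that the hypothesis implies $\Theta^*(R)\le\eps_*$ for $R\in[r_2,r']$. For small $\eps_*$, Lemma \ref{lem:large} with $d=2\eps_*$ gives
\[
Y(R/4)\le\tfrac14Y^*(R)+C\eps_*^{1/2},\qquad R\in[r_2,r'].
\]
By Lemma \ref{lem:iter} and the bound $Y^*(r'/4)\les\Lambda/r'$, there is $r''$ such that
\[
S^*(R)\le Y^*(R)\le\beta:=C'\eps_*^{1/2}\le1,\qquad R\in[r_2,r''].
\]

For these radii, apply Lemma \ref{lem:cacc} with $\alpha=1+X^*(R)$ and $k=C(\alpha\beta)^{1/2}$. This choice of $k$ is allowed by \eqref{interp}. We get
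\[
X(R/4)\les(\alpha\beta)^{1/2}+(\alpha\beta)^{3/4}+\alpha^{7/12}\beta^{11/12}+\alpha\beta\les\beta^{1/2}\big(1+X^*(R)\big).
\]
For small $\eps_*$, the right side, including its implicit constant, is at most $\frac14X^*(R)+\frac12\eps_0$. A second use of Lemma \ref{lem:iter} gives $X^*(r_2)\le\eps_0$, provided that $r_2$ is small in terms of $r''$ and $\Lambda$. Lemma \ref{lem:eps} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:criterion}, $\limsup_{r\to0}\Theta(r)\ge\eps_*$ at every point of $\Ss$. Part (a) follows from Lemma \ref{lem:cover}, applied to $|\nabla u|^2+\rho^2+\sum_i|\nabla\sqrt{c_i}|^2$, and from the last assertion of Lemma \ref{lem:eps}.

For (b), take $\tau=\frac12$ and $r_1=1$ in Theorem \ref{thm:criterion}. The resulting $r_2$ does not depend on $\xi$. For $t\ge\frac32$ and $r\in[r_2,1]$,
\[
\Theta(r)\les\frac1{r_2}\int_{t-1}^\infty\int_{\T^3}\Big(|\nabla u|^2+\rho^2+\sum_i|\nabla\sqrt{c_i}|^2\Big),
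\]
and the right side tends to zero as $t\to\infty$. Hence there is $T_*$ such that all points with $t>T_*$ are regular. All spatial derivatives are then bounded on $\T^3$, locally uniformly in $t>T_*$, and the equations give the time derivatives.

For (c), let $f=\ell(\sigma)\rho^2+\sum_i\ell(c_i)|\nabla\sqrt{c_i}|^2$, which is integrable for $t>\tau$. Where $\sigma\le1/r$ we have $\rho^2\les r^{-2}$. Where $c>1/r$ we have $\ell(c)\ge\log^2(1/r)$. Therefore
\[
\Theta(r)\le\frac1r\iint_{Q_r}|\nabla u|^2+\frac1{r\log^2(1/r)}\iint_{Q_r}f+Cr^2 .
\]
It follows that $\limsup_{r\to0}h(r)^{-1}\iint_{Q_r}f\ge\eps_*/2$ on $\Ss\setminus\Ss_u$. Apply Lemma \ref{lem:cover} on $\{t>\tau\}$ and let $\tau\to0$ along a sequence.
\end{proof}

We close with the consequences for the initial value problem.

\begin{Corollary}
Let $N$, $z_i\ne0$, and $D_i>0$ be arbitrary.
\begin{enumerate}
\item[(a)] For all data as in Theorem \ref{thm:existence}, there is a global weak solution that is smooth on $\T^3\times((0,\infty)\setminus\mathcal T)$. Here $\mathcal T$ is bounded, is relatively closed in $(0,\infty)$, and has zero $\frac12$-dimensional Hausdorff measure.
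\item[(b)] Let a smooth solution with positive concentrations be given on $[0,T)$, with $T<\infty$. There is a compact set $\Sigma\subset\T^3$ of zero one-dimensional Hausdorff measure such that $u$, $E$, $c_i$ and all their spatial derivatives remain locally bounded on $\T^3\setminus\Sigma$ as $t\to T$. For the PNP system, $\Sigma$ is null for the gauge $r\log^2(1/r)$.
\end{enumerate}
\end{Corollary}

\begin{proof}
For (a), take the solution of Theorem \ref{thm:existence} and let $\mathcal T$ be the projection of $\Ss$ onto the time axis. It is relatively closed because $\T^3$ is compact, and it is bounded by Theorem \ref{thm:main}(b). A parabolic ball of radius $r$ projects onto an interval of length $2r^2$, so the measure bound follows from Theorem \ref{thm:main}(a). For (b), the solution is suitable on $(0,T)$ and satisfies \eqref{logbound}. Apply Theorem \ref{thm:main} with $\Sigma=\{x:(x,T)\in\Ss\}$.
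\end{proof}

\end{document}
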